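\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\op}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\acc}{\op{access}}
\newcommand{\rnk}{\op{rank}}
\newcommand{\sel}{\op{select}}
\newcommand{\ins}{\op{insert}}
\newcommand{\del}{\op{delete}}
\newcommand{\srch}{\op{search}}
\newcommand{\upd}{\op{update}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A Simple Succinct Representation of Dynamic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
He and Munro showed that, on a word RAM with word size $w=\Omega(\lg n)$, a
string of length $n$ over an alphabet of size $\sigma$ can be kept in
$nH_0+O(n\lg\sigma\lg\lg n/\sqrt{\lg n})+O(w)$ bits so that \acc, \rnk, \sel,
\ins\ and \del\ take
$O(\frac{\lg n}{\lg\lg n}(\frac{\lg\sigma}{\lg\lg n}+1))$ worst-case time.
We give a short, self-contained proof of this theorem. A single rule
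deamortizes both the balancing of a B-tree and its partial sums: each update
repairs the node on its path that has waited longest. Searching needs only a
guess made from the leading bits of the sums, because few guesses can fail
along a path. The structure uses no precomputed tables and no fusion trees, and
it never merges nodes.
\end{abstract}

\section{Introduction}

A succinct data structure stores an object in nearly the minimum number of bits
and still answers queries quickly~\cite{j89}. Many such structures, for trees,
graphs and text, reduce their queries to three operations on a string $S[1..n]$
over the alphabet $\{0,\dots,\sigma-1\}$:
\begin{itemize}
\item $\acc(S,i)$ reports $S[i]$;
\item $\rnk_\alpha(S,i)$ counts the $\alpha$'s in $S[1..i]$;
\item $\sel_\alpha(S,j)$ finds the position of the $j$th $\alpha$.
\end{itemize}
When the data change, two update operations are needed as well:
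\begin{itemize}
\item $\ins_\alpha(S,i)$ adds an $\alpha$ that becomes the $i$th character;
\item $\del(S,i)$ removes the $i$th character.
\end{itemize}
The space to aim for is $nH_0=\sum_\alpha n_\alpha\lg(n/n_\alpha)$ bits, where
$n_\alpha$ is the frequency of $\alpha$ and $\lg$ denotes $\log_2$.

The usual solution stores compressed pieces of $S$ under a B-tree whose nodes
hold partial sums. This outline is easy to state. Most of the work lies in
searching the nodes fast, in making the time bounds hold in the worst case, and
in keeping the memory compact while $n$ changes. In this paper we show that each
of these tasks has a short solution.

\subsection{Related Work}

M\"akinen and Navarro~\cite{mn08} stored dynamic bit vectors in $nH_0+o(n)$ bits
with $O(\lg n)$ time per operation, and Gonz\'alez and Navarro~\cite{gn09}
extended this time to polylogarithmic alphabets. He and Munro~\cite{hm10} gained
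a factor of $\lg\lg n$, which is optimal for bit vectors~\cite{fs89}. Their
proof uses a B-tree over the string and a second B-tree for a collection of
partial sums. Both hold the table-based partial sums of Raman, Raman and
Rao~\cite{rrr01} in their nodes. Each tree is deamortized by its own adaptation
of Fleischer's method~\cite{f96} and its own form of global
rebuilding~\cite{ol81}.

Navarro and Sadakane~\cite{ns14} obtained the same time bounds in
$nH_0+O(n\lg\sigma/\lg^\epsilon n+\sigma\lg^\epsilon n)$ bits, for any constant
$0<\epsilon<1$. They derive this from their dynamic range min-max tree, which
also relies on lookup tables and on constant-time searchable partial sums. For
large alphabets, Navarro and Nekrich~\cite{nn14} reduced the time to
$O(\lg n/\lg\lg n)$, amortized for updates. Munro and Nekrich~\cite{mn15} made
this worst-case, using the structures of~\cite{hm10,ns14} as subroutines.

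Some of the components have been revisited since. Navarro~\cite{n24} describes
bit vectors on weight-balanced B-trees, with amortized bounds and with the
partial sums of~\cite{rrr01}. Bille et al.~\cite{b18} support small partial sums
in constant worst-case time by means of dynamic fusion nodes. Marques
Domingues~\cite{d26} combines these with gradual splitting and merging to obtain
worst-case bounds with very small tables, for bit vectors of fixed length.

\subsection{Our Results}

We prove the main theorem of~\cite{hm10} with the same worst-case time and the
same explicit space bound, for every word size $w=\Omega(\lg n)$
(Theorem~\ref{thm:main}). The proof assumes no earlier data structure, and it
includes the compression, the memory management and the changes of $\lg n$. Two
observations account for most of the simplification.

First, a node does not have to be searched in constant time. We guess the
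correct child from the leading $\sqrt{\lg n}$ bits of the partial sums, and we
scan the node if the guess is wrong. A wrong guess means that the child holds a
tiny fraction of the node's count, and this can happen only $O(\sqrt{\lg n})$
times on a path.

Second, the upkeep of the tree needs no schedule. Each update rebuilds, and if
necessary splits, the one internal node on its path that has seen the most
updates since its last turn. A potential function shows that no node waits for
more than $O(\lg^2 n)$ of the updates that pass through it. Both the partial
sums and the balance tolerate that delay.

We have not seen these two devices used for this problem, but both have
relatives. The first telescopes as in biased search trees~\cite{bst85}. The
second is a variant of the zeroing games of Levcopoulos and Overmars~\cite{lo88}
and of Dietz and Sleator~\cite{ds87}. The other ingredients are borrowed, and we
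prove what we need of them. They are weight-balanced B-trees~\cite{d89,av03},
stale sums with packed corrections~\cite{d89,rrr01,pd06}, packed
comparison~\cite{fw93}, Duda's code~\cite{d13}, and the multiary wavelet
tree~\cite{fmmn07} in its matrix form~\cite{cno15}. Superblocks stored in linked
cells follow~\cite{mn08,hm10}, and the filling of holes in memory
follows~\cite{m86}. Moving the string gradually from an old structure to a new
one is the \emph{succinct global rebuilding} of He and Munro~\cite{hm10}.
Appendix~\ref{app:compare} compares their proof with ours.

\section{Preliminaries}

\paragraph{Model.}
We use a word RAM with the usual arithmetic, including multiplication and
division. A character fits in a word, and $w=\Omega(\lg n)$. The space of a
structure is the length of the shortest prefix of memory that contains it, so no
memory allocator is assumed. We take $\sigma\ge2$, and we take $n$ to be at
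least $\lg\sigma$ and at least a suitable constant.\footnote{To let the string
become shorter, keep that many dummy characters at its end and count them in
$n$.}

\paragraph{Parameters.}
Until Theorem~\ref{thm:main}, every structure starts empty and receives at most
$N$ updates. We call $N$ its \emph{capacity}, and we set
\[
\lambda=\lceil\lg N\rceil,\quad \mu=\lceil\lg\lambda\rceil,\quad
b=\lfloor\lambda/\mu\rfloor,\quad s=\lceil\sqrt\lambda\,\rceil,\quad
B=2^{\lceil\mu/5\rceil},\quad K=\lambda^2 .
\]
Thus $b=\Theta(\lg N/\lg\lg N)$ is our time budget, and
$B=\Theta(\lambda^{1/5})$. Arithmetic on $O(\lambda)$ bits takes constant time.
We assume that $N$ is large, so that in particular $6\le B\le b$, $K\le2^s$ and
$2K\le b^2B$. A \emph{digit} is an element of $\{0,\dots,q-1\}$, where
$2\le q\le B$.

\paragraph{Entropy.}
For a string $Y$ let $\HH(Y)=|Y|H_0(Y)$. By the concavity of entropy,
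\begin{equation}\label{eq:concave}
\textstyle\sum_i\HH(Y_i)\le\HH(Y)\quad
\text{if the $Y_i$ are disjoint substrings of $Y$.}
\end{equation}

\paragraph{Packed Vectors.}
Let $f=2s+3$ and $d\le6B$. We pack a vector $V[1..d]$ of integers of absolute
value below $2^{f-2}$ into the signed integer
$\langle V\rangle=\sum_jV[j]2^{(j-1)f}$, which has $O(\lambda)$ bits. The
all-ones vector is packed as $U=(2^{df}-1)/(2^f-1)$. For $|y|\le2^{f-2}$, the
$j$th $f$-bit field of $Z=\langle V\rangle+(2^{f-1}-y)U$ holds $V[j]-y+2^{f-1}$,
and its top bit is set exactly when $V[j]\ge y$. The number of such $j$ is
$(\lfloor Z/2^{f-1}\rfloor\mathbin{\op{AND}}U)\bmod(2^f-1)$. Hence in constant
time we can read an entry or count the entries smaller than $y$. We can also add
two vectors, or add $\pm1$ to a suffix by using $U$ with its low fields cleared.

\paragraph{Coding Short Strings.}
An operation will decode only one short string, so it can afford to do so digit
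by digit. We use the range variant of Duda's code~\cite{d13}.

\begin{lemma}\label{lem:code}
A string $Y$ of $m\le b+1$ digits has a code of $\HH(Y)+O(q\mu)=O(\lambda)$ bits
that can be computed and decoded in $O(b)$ time. The length of the code, the
value $m$ and the frequency of any digit can be read from it in constant time.
\end{lemma}

\begin{proof}
Let $m_a$ be the frequency of digit $a$, and let $C_a=\sum_{a'<a}m_{a'}$.
Starting with $x=0$, for each digit $a$ of $Y$ in turn we replace $x$ by
\[
x'=m\lfloor x/m_a\rfloor+C_a+(x\bmod m_a).
\]
Since $x'\le(m/m_a)x+m$, after $i$ steps we have
$x\le im\prod_{j\le i}(m/m_{Y[j]})$. The final value is therefore at most
$m^22^{\HH(Y)}$. The code is this value, preceded by a \emph{header} that holds
its length, $m$ and all the $m_a$ in fields of $3\mu$ bits.

To undo a step, compute $r=x'\bmod m$. Then $a$ is the digit with
$C_a\le r<C_a+m_a$, and $x=m_a\lfloor x'/m\rfloor+r-C_a$. The values $C_a$, and
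an array that maps $r$ to $a$, are filled from the header in $O(m+q)$ time.\qed
\end{proof}

\section{Searchable Partial Sums}

A \emph{row} is a sequence of integers $0=F[0]\le F[1]\le\dots\le F[d]\le N$
with $d\le6B$. The operation $\upd(j,\pm1)$ adds $\pm1$ to each of
$F[j],\dots,F[d]$, provided that the result is a row. For $1\le x\le F[d]$, the
operation $\srch(x)$ returns the $j$ with $F[j-1]<x\le F[j]$.

\begin{lemma}\label{lem:row}
A row can be stored in $O(B\lambda)$ bits and built in $O(B)$ time, with the
following guarantees while it has received at most $K$ updates. Reading an entry
and \upd\ take constant time. So does \srch, except that it may take $O(B)$ time
when its answer $j$ satisfies $F[j]-F[j-1]<2^{3-s}F[d]$.
\end{lemma}

\begin{proof}
We store the initial row in an array $A$ and the difference $D=F-A$ in a packed
vector. This gives reading and \upd, and $|D[i]|\le K\le2^s$. We also store the
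scale
\[
u=\begin{cases}1&\text{if }A[d]<4^s,\\
\lfloor A[d]/2^s\rfloor&\text{otherwise,}\end{cases}
\]
and the packed vector $T$ with $T[i]=\lfloor A[i]/u\rfloor$. Its entries are
below $4^s$ in the first case and at most $2^{s+1}$ in the second.

If $u=1$, then $F=T+D$ is a packed vector, and we answer $\srch(x)$ by counting
its entries smaller than $x$.

Otherwise $u\ge2^s\ge K$, and hence
\begin{equation}\label{eq:approx}
F[i]/u-2<T[i]\le F[i]/u+1\qquad\text{for all $i$.}
\end{equation}
Let $z=\lfloor x/u\rfloor$. For each of the five integers $y\in[z-2,z+2]$ we
guess the answer $1+|\{i\ge1:T[i]<y\}|$ and test it against $F$. If all five
guesses fail, we scan the row.

Let $j$ be the answer, and suppose that $F[j]-F[j-1]\ge4u$. Then the interval
$I=(F[j-1]/u+1,\ F[j]/u-2]$ contains an integer. Since $F[j-1]<x\le F[j]$, its
least integer is at most $z+2$ and its greatest is at least $z-2$. So one of our
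values $y$ lies in $I$. By~\eqref{eq:approx}, this $y$ has $T[i]<y$ exactly for
$i<j$, and its guess is correct. Thus we scan only if $F[j]-F[j-1]<4u$. Finally,
$F[d]\ge2^su-K\ge2^{s-1}u$, so $4u\le2^{3-s}F[d]$.\qed
\end{proof}

\section{Strings over Small Alphabets}\label{sec:small}

In this section we represent a string $X$ of digits.

\paragraph{Data Structures.}
We cut $X$ into \emph{blocks}, which may be empty, and make them the leaves of
an ordered tree. All blocks have height $0$. Nodes of height $1$ are
\emph{superblocks}, and higher nodes are \emph{internal}. Initially there is one
superblock with one empty block.

Every node stores a \emph{weight}, initially $0$. The weight of a block is at
least its length, and the weight of any other node is the sum of the weights of
its children. Each update, whether an insertion or a deletion, will add $1$ to
the weights on its path. The root therefore weighs at most $N$. Let
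\[
W_0=b\qquad\text{and}\qquad W_\ell=b^2B^{\ell-1}\quad\text{for }\ell\ge1.
\]
A node of height $\ell$ is \emph{heavy} if its weight exceeds $W_\ell$.

A node $v$ of positive height stores the number $n_a(v)$ of occurrences of each
digit $a$ below it, and their total $n_*(v)$. A superblock also stores the
concatenation of the codes of its blocks (Lemma~\ref{lem:code}), each with its
weight. An internal node with children $v_1,\dots,v_d$ also stores an
\emph{age} and the $q+1$ rows
\[
F_a[j]=n_a(v_1)+\dots+n_a(v_j),\qquad a\in\{0,\dots,q-1,*\},
\]
as in Lemma~\ref{lem:row}. The following invariants hold between updates.
\begin{description}
\item[(I1)] Every age is less than $K$. Since they were last built, the rows of
a node have each received at most as many updates as its age.
\item[(I2)] No block or superblock is heavy. An internal node of height $\ell$
weighs at most $W_\ell$ plus its age, and hence at most $\frac32W_\ell$.
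\item[(I3)] A node of height $\ell$ weighs at least $W_\ell/4$, unless it is the
root or the only block.
\end{description}
It follows that a block has at most $b$ digits, a superblock has at most $6b$
children, and an internal node has at most $6B$ children. There are $O(N/b)$
blocks and $O(N/b^2)$ other nodes. The height is at most some fixed
$h=O(\lambda/\lg B)=O(b)$.

Everything is stored in \emph{cells} of $c=bs$ bits, linked by pointers of
$O(\lambda)$ bits. Every pointer is matched by one in the opposite direction.
Each node of positive height occupies one cell, which suffices because
$B^2\lambda=o(c)$. The concatenated codes of a superblock fill a separate list
of cells. We assume for now that a cell can be allocated or released in
$O(c/\lambda)$ time; the proof of Theorem~\ref{thm:main} provides this. The
codes of a superblock have $O(b\lambda)$ bits. So in $O(b)$ time we can copy
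them to a scratch area, or replace their list by a new one.

\begin{lemma}\label{lem:size}
The cells occupy $\sum_Y\HH(Y)+O(N\mu\lg q/\sqrt\lambda)$ bits, where $Y$ ranges
over the blocks.
\end{lemma}

\begin{proof}
The codes and weights of the blocks exceed $\sum_Y\HH(Y)\le N\lg q$ by
$O(q\mu N/b)=O(N/\sqrt\lambda)$ bits. The links in the lists add a fraction
$O(\lambda/c)=O(\mu/\sqrt\lambda)$ to this total. The cells of the nodes and the
last cells of the lists take $O(cN/b^2)=O(N\mu/\sqrt\lambda)$ bits.\qed
\end{proof}

\paragraph{Supporting \acc, \rnk\ and \sel.}
Each query is one descent from the root.

\begin{lemma}\label{lem:query}
The operations \acc, \rnk\ and \sel\ on $X$ take $O(b)$ time.
\end{lemma}

\begin{proof}
Let $a$ be a digit or $*$, and let $x\ge1$. We find the $x$th digit counted by
$n_a$ as follows. At an internal node, we obtain $j=\srch(x)$ from $F_a$,
subtract $F_a[j-1]$ from $x$, and move to child $j$. In the superblock we do the
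same by reading the headers one after another, and then we decode the block that
we reach. With $a=*$ this answers \acc. On the way we can add up, for any $a'$,
the counts $n_{a'}$ of everything that we skip. Descending by $*$ and adding up
$a$ gives $\rnk_a$. Descending by $a$ and adding up $*$ gives $\sel_a$.

Apart from slow searches, this takes $O(h+b)$ time. Along the path, $n_a$ starts
at no more than $2^\lambda$, never increases, and stays positive. By
Lemma~\ref{lem:row}, each slow search is followed by a drop of $n_a$ by a factor
of more than $2^{s-3}$. There are thus at most $\lambda/(s-3)$ slow searches,
and they cost $O(B\sqrt\lambda)=O(b)$ in total.\qed
\end{proof}

\paragraph{Supporting \ins\ and \del.}
To \emph{split} a block, we halve both its string and its weight, rounding both
up for the left part. To split any other node, we cut its list of children after
the shortest prefix that carries at least half of its weight. The two parts
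replace the node in its parent; if it was the root, they become the children of
a new root. New internal nodes get age $0$ and freshly built rows. If the parent
is an existing internal node, we rebuild its rows but leave its age unchanged.

An update has three steps. Before a deletion we call \acc\ to learn the digit.
\begin{enumerate}
\item Descend to the position of the update; to append a digit, follow the
rightmost path. Add $1$ to the weights and the ages on the path, and adjust the
counts and rows for the digit and for $*$. Decode the block, change it, and
encode it again.
\item If the block is heavy, split it. Then, if the superblock is heavy, split
it.
\item Among the internal nodes visited in Step~1, if there are any, choose one
of largest age. Reset its age to $0$, rebuild its rows, and split it if it is
heavy.
\end{enumerate}

\begin{lemma}\label{lem:update}
An update preserves the invariants and takes $O(b)$ time.
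\end{lemma}

\begin{proof}
Assume that the invariants held before this update and before all earlier ones.
Then each of these updates visits at most $h$ internal nodes.

For (I1), let $g=1+1/h$, and consider the potential
\[
\Phi=\sum_{v\text{ internal}}\bigl(g^{\mathrm{age}(v)}-1\bigr).
\]
It starts at $0$, and new nodes contribute nothing. Let $e$ be the largest age
on the path of an update, before Step~1. Step~1 raises $\Phi$ by at most
$h(g-1)g^e=g^e$, and Step~3 lowers it by $g^{e+1}-1$. The net increase is at
most $1$, so $\Phi\le N$ after the update. Since $g^h\ge2$, every age is then at
most $h\lg(N+1)<K$. Rows are rebuilt whenever an age is reset, so (I1) holds.
Even during an update ages are at most $K$, so Lemma~\ref{lem:row} applies.

Next consider the weights. After Step~1, every node of height $\ell$ weighs at
most $\frac32W_\ell$. A heavy block weighs $b+1$, so its parts have weights in
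$[W_0/4,W_0]$, and neither part is longer than its weight. Now suppose that we
split a node of height $\ell\ge1$ and weight $x$, where
$W_\ell<x\le\frac32W_\ell$. Each child weighs at most
$\frac32W_{\ell-1}\le W_\ell/4$. Both parts therefore have weights within
$W_\ell/4$ of $x/2$, and so in $[W_\ell/4,W_\ell]$. As weights otherwise only
grow, (I3) holds. A new root is not heavy, and the node chosen in Step~3 leaves
no heavy node in its place. In every other internal node, the weight and the age
grow together. This gives (I2).

Step~1 takes $O(b)$ time, as in Lemma~\ref{lem:query}. The remaining work
concerns $O(1)$ nodes. An internal node is split or rebuilt from the counts of
its children in $O(qB+c/\lambda)=O(b)$ time. When a superblock is split, we
obtain the counts of each part by adding the headers of its blocks as integers.
This takes $O(b)$ time, and no field of $3\mu$ bits overflows.\qed
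\end{proof}

\section{Strings over General Alphabets}

We first reduce characters to digits, still with a fixed capacity. Write
$\lg^+x=\max(0,\lg x)$.

\begin{lemma}\label{lem:general}
Let $S$ be a string that starts empty and receives at most $N$ updates. It can
be kept in cells that occupy
\[
\HH(S)+|S|\lg^+(\sigma/N)+O(N\mu\lg\sigma/\sqrt\lambda)
\]
bits, so that each of the five operations, and the creation of the empty
structure, takes $O(b(1+\lg\sigma/\mu))$ time.
\end{lemma}

\begin{proof}
Let $q=\min(B,2^{\lceil\lg\sigma\rceil})$ and $t=\lg q$. Write each character
$\alpha$ as $k=\lceil\lceil\lg\sigma\rceil/t\rceil$ digits
$\alpha_1\cdots\alpha_k$. Then $q^{k-1}<\sigma$, $kt=O(\lg\sigma)$ and
$k=O(1+\lg\sigma/\mu)$. Let $S_1=S$. For $\ell=1,\dots,k$, let $X_\ell$ be the
string of the $\ell$th digits of $S_\ell$, and let $S_{\ell+1}$ be $S_\ell$
stably sorted by that digit. We store each $X_\ell$ as in
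Section~\ref{sec:small}, and we link the $k$ roots in a list.

Define
\[
\phi_{\ell,a}(i)=(\text{number of digits smaller than $a$ in }X_\ell)
+\rnk_a(X_\ell,i).
\]
The first term is obtained from the root in $O(q)$ time. The characters of
$S_\ell$ that have $\ell$th digit $a$ and lie in positions $(i,i']$ move, in
order, to the positions $(\phi_{\ell,a}(i),\phi_{\ell,a}(i')]$ of $S_{\ell+1}$.

For \acc\ we follow a position through the levels, by reading $a=X_\ell[i]$ and
setting $i\gets\phi_{\ell,a}(i)$. For \del\ we also delete each digit, after
computing the next position. For $\ins_\alpha$ we insert $\alpha_\ell$ at
position $i$ of $X_\ell$ and then set $i\gets\phi_{\ell,\alpha_\ell}(i)$. With
$\psi=\phi_{k,\alpha_k}\circ\dots\circ\phi_{1,\alpha_1}$ we have
$\rnk_\alpha(S,i)=\psi(i)-\psi(0)$. The $j$th $\alpha$ is at position
$\psi(0)+j$ of $S_{k+1}$, and we trace it back to $S$ with one \sel\ on each
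level. Every operation thus takes $O(kb)$ time.

By Lemma~\ref{lem:size}, the space is $O(N\mu\lg\sigma/\sqrt\lambda)$ plus the
sum of $\HH(Y)$ over the blocks $Y$ of all levels. Characters that agree in
their first $\ell-1$ digits are consecutive in $S_\ell$. This divides $X_\ell$
into at most $q^{\ell-1}$ \emph{groups}. Let $n_p$ count the characters of $S$
whose digits begin with $p$. The sum of $\HH$ over the groups of all levels is
exactly $\HH(S)$, because each occurrence of $\alpha$ contributes
\[
\sum_{\ell=1}^k\lg\frac{n_{\alpha_1\cdots\alpha_{\ell-1}}}
{n_{\alpha_1\cdots\alpha_\ell}}=\lg\frac{|S|}{n_\alpha}.
\]
By~\eqref{eq:concave}, the blocks that lie within a group contribute at most
$\HH(S)$ altogether.

Fewer than $q^{\ell-1}$ blocks of $X_\ell$ cross a boundary between groups, and
each contributes at most $bt\le\lambda$. On the levels with
$q^{\ell-1}\le N/\lambda^2$ this adds up to $O(N/\lambda)$. If there are other
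levels, then $\sigma>N/\lambda^2$, and there are at most $k-\lg(N/\lambda^2)/t$
of them. Each contributes at most $|S|t$, for a total of at most
\[
|S|\,(kt-\lg N+2\lg\lambda)\le|S|\lg^+(\sigma/N)+O(N\mu).
\]
In this case $\lg\sigma=\Omega(\lambda)$, so the last term is within the
bound.\qed
\end{proof}

It remains to remove the capacity and to place the cells in memory.

\begin{theorem}\label{thm:main}
On a word RAM with word size $w=\Omega(\lg n)$, a string $S$ of length $n$ over
an alphabet of size $\sigma\le n$ can be stored in
\[
nH_0+O\!\left(\frac{n\lg\sigma\lg\lg n}{\sqrt{\lg n}}\right)+O(w)
\]
bits so that \acc, \rnk, \sel, \ins\ and \del\ take
$O(\frac{\lg n}{\lg\lg n}(\frac{\lg\sigma}{\lg\lg n}+1))$ worst-case time. This
time is $O(\frac{\lg n}{\lg\lg n})$ when $\sigma$ is polylogarithmic in $n$. For
$n<\sigma\le2^n$ the same holds with $n\lg(\sigma/n)$ additional bits.
\end{theorem}

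\begin{proof}
We divide time into \emph{phases}. When a phase starts, all of $S$ is in one
structure of Lemma~\ref{lem:general}, which we call \emph{old}. Let $n_0$ be the
length of $S$ at that moment. We create an empty \emph{new} structure of
capacity $N=8n_0$. Its value of $\lambda$ differs by $O(1)$ from the previous
one, and its other parameters are found by trial in $O(\sqrt\lambda)$ time.
(Before the first phase, we insert the initial string into a structure of
capacity $8n$.)

During the phase $S=S'S''$, with $S'$ in the new structure and $S''$ in the old
one. An operation on $S$ reduces to $O(1)$ operations on $S'$ and $S''$. After
each update we move three characters, or as many as remain, from the front of
$S''$ to the end of $S'$. When $S''$ is empty, we abandon the old structure and
start the next phase.

Each update shortens $S''$ by at least two until it is empty, so the phase has
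at most $\lceil n_0/2\rceil$ updates. A structure lives for two phases. For the
one created at length $n_0$, they contain at most $\frac54n_0+2\le2n_0$ updates
of $S$. Each of these causes at most four updates of the structure, so its
capacity is respected. Throughout its life we have $n_0/4-O(1)\le n\le N$. Hence
Lemma~\ref{lem:general} gives the time bound. Together with~\eqref{eq:concave}
it also gives the space bound for the cells of the two structures.

We now lay out the cells. After $O(1)$ words of parameters and variables, the
cells of the new structure are stored without gaps. The cells of the old
structure follow, again without gaps, starting at the first free offset that is
a multiple of their size. The two cell sizes are within a constant factor of
each other. All offsets are $O(N\lg\sigma)=O(N^2)$, so pointers of $O(\lambda)$
bits suffice.

A cell can be moved in $O(c/\lambda+B)=O(c/\lambda)$ time. We copy it and follow
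its pointers, which a type tag identifies, to correct the opposite pointers. We
also correct the $O(1)$ addresses held in variables; the algorithms need no more
than that, since they can climb along parent pointers. To allocate a cell, we
extend the area of its structure. To release a cell, we move the last cell of
that area into the hole. Whenever the first area has to grow or has shrunk by a
cell, we slide the second area by moving $O(1)$ of its cells from one end to the
other. Thus allocation and release take $O(c/\lambda)$ time, as assumed. At the
end of a phase the second area is simply forgotten. The first area becomes the
second, with an empty area in front of it.

Finally, an operation on a digit string needs $O(\lambda^2)$ bits of scratch
space and allocates $O(\lambda^2)$ bits of cells. We put its scratch space after
the second area, leaving room for those cells. Beyond the cells, the layout
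therefore uses $O(\lambda^2+w)$ bits.\qed
\end{proof}

The statement in~\cite{hm10} leaves the range of $\sigma$ implicit, and
Theorem~\ref{thm:main} covers the whole range in which it can hold. The extra
term $n\lg(\sigma/n)$ is absorbed by the redundancy as long as
$\sigma\le n\,2^{O(\sqrt{\lg n}\lg\lg n)}$. No structure can avoid this term:
there are $\sigma^n$ strings, so one of them needs $n\lg\sigma-O(w)$ bits,
whereas $nH_0\le n\lg n$.

Taking $\sigma=2$ gives the result for bit vectors.

\begin{corollary}
For $w=\Omega(\lg n)$, a bit vector of length $n$ can be stored in
$nH_0+o(n)+O(w)$ bits so that all five operations take $O(\lg n/\lg\lg n)$
worst-case time.
\end{corollary}

\section{Concluding Remarks}

We have obtained the bounds of He and Munro from one kind of tree, maintained by
one rule and stored in one kind of cell. Because there are no tables, a
structure with new parameters can be created within the time of a single update.
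Our aim was a short asymptotic proof. We have not tuned the constants, and we do
not reach the smaller redundancy of~\cite{ns14} or the faster operations
of~\cite{mn15} for large alphabets. The potential argument in
Lemma~\ref{lem:update} uses only the fact that an update visits at most $h$
nodes, so it may help to deamortize other trees whose nodes tolerate a
polylogarithmic backlog.

\appendix

\section{The Two Proofs Side by Side}\label{app:compare}

\begin{table}[h]
\centering
\begin{tabular}{|p{2.4cm}|p{4.8cm}|p{4.3cm}|}\hline
Task & He and Munro~\cite{hm10} & This paper\\ \hline
Counting digits & A second B-tree, for a collection of partial sums
 & Rows in the same tree\\ \hline
Searching a node & Cited from~\cite{rrr01}, with tables
 & Guess, test and scan (Lemma~\ref{lem:row})\\ \hline
Worst-case splits & Two adaptations of~\cite{f96}, with overflow leaves
 & Repair the oldest node on the path (Lemma~\ref{lem:update})\\ \hline
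Compression & Cited from~\cite{gn09}, with tables
 & One recurrence (Lemma~\ref{lem:code})\\ \hline
Deletions and changes of $\lg n$ & Two forms of global rebuilding, and
 incremental construction of tables
 & Their succinct global rebuilding, applied once\\ \hline
Memory & Allocated areas for nodes, and a directory of chunks for superblocks
 & Two adjacent arrays of cells\\ \hline
\end{tabular}
\medskip
\caption{How each task is handled in the two proofs.}
\end{table}

\end{document}
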